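# Testing Convolutional Codes by Multicanonical Sampling in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicanonical sampling of channel noise is proved to mix rapidly for Viterbi decoding of convolutional codes. The whole distribution of bit errors, however small its tails, can then be estimated to any relative accuracy in time polynomial in the block length. The dependence on the encoder memory $\nu$ is $2^{O(\nu^2)}$ for every noncatastrophic encoder. For all but an arbitrarily small fraction of them it is $2^{O(\nu)}$, which is polynomial in the cost of one decoding.

---

Markov chain Monte Carlo (MCMC) has become a common tool for measuring probabilities that are too small to be seen in direct simulation. Its estimates can be trusted only after the chain has mixed, and in the far tail of a distribution there is seldom an independent number to check them against.

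In this note we supply such a guarantee for the problem of Iba and Hukushima [1]. They used multicanonical sampling of the noise to estimate the probability $P(d)$ that a Viterbi decoder makes $d$ bit errors, and demonstrated its efficiency numerically on a four-state code. We bound the relaxation time over the whole range of $d$ and give a provably correct way to learn the weights. The result is a fully polynomial randomized approximation scheme for all the $P(d)$ at once. The main idea is that *two received words can be spliced across a short noiseless stretch without changing the decoded message on either side*.

Flat-histogram and splitting methods are widely used for decoder failures [2–5]. Their running times in these works are empirical, and trapped chains have been observed [4,5]. Mixing proofs for flattened ensembles are known for mean-field spin models [6]. Large-deviation bounds for Viterbi paths [7] do not give relative accuracy.

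The closest rigorous method is the Markov chain of metric vectors [8,9]. It gives the exact mean of $d$ per bit and has been evaluated for encoders with up to 16 states. Adding an error counter would also give $P(d)$ for a fixed code. However, the general bound on the number of metric vectors, $(2r\nu+1)^{2^\nu}$ for rate $1/r$ and hard decisions, is doubly exponential in $\nu$. Approximate counting for nondeterministic automata [10] does not directly apply either: it treats events witnessed by some path, while here one path must beat all the others. We know of no earlier guarantee for $P(d)$ that is polynomial in the block length and even quasipolynomial in the number $2^\nu$ of trellis states.

Our proof borrows canonical paths with a complementary encoding from Jerrum and Sinclair [11], and the left-to-right sweep from cut-width bounds for spin systems [12]. Those bounds need local interactions, whereas $d$ is a nonlocal function of the noise and the multicanonical weight couples all positions. The noiseless stretch is related to the barriers used to construct infinite Viterbi paths [13].

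Let us define the problem. A message is $x=(x_1,\dots,x_k)\in\mathbb F_2^k$, with $x_t=0$ at all other times. The encoder has $r\ge2$ generator polynomials $g^{(1)},\dots,g^{(r)}$ of degree at most $\nu$, where $\nu\ge1$. It is *noncatastrophic* if their greatest common divisor is 1. Block $t$ of the codeword $c(x)$ consists of the $r$ bits $\sum_j g^{(i)}_jx_{t-j}$. The transmitted blocks are either $1\le t\le k+\nu$ (termination) or $\nu<t\le k$ (free ends, as in [1]). Let $N$ be the number of transmitted bits. We assume that encoding is one-to-one, so $k\le N$.

A fixed message $x^*$ is sent. The received letters $y_j$ are independent and lie in an alphabet $Y=-Y\subset[-1,1]$ of size $A$. At every position, each of the values $\pm1$ has probability at least $q>0$. This covers the binary symmetric channel, where $q$ is the flip probability, and quantized soft decisions on a Gaussian channel. Write $\mu$ for the law of $y$.

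The decoded message $T(y)$ maximizes $\sum_jy_j(-1)^{c_j(x)}$, and ties go to the smallest $\sum_t2^tx_t$. This is the Viterbi decoder that prefers the bit 0 at equal metrics. With $d(y)$ the Hamming distance from $T(y)$ to $x^*$, we want
$$P(d)=\mu\{y:d(y)=d\},\qquad 0\le d\le k. \tag{1}$$
Call a letter *clean for $x$* if $y_j=(-1)^{c_j(x)}$. A word that is entirely clean for $x$ is decoded as $x$, so $P(d)\ge q^N$. Direct simulation needs about $1/P(d)$ decodings, which is exponential in $k$ in the far tail.

The code enters our bounds through one length. The *state* of $x$ at time $t$ is $(x_{t-\nu+1},\dots,x_t)$. Let $\ell\ge\nu$ be an integer with the following property.

**(D)** If the state of a message is nonzero at $\ell$ consecutive times in $[1,k]$, then its codeword has more than $2r\nu$ ones in the transmitted blocks at those times.

This is a condition on the active segment distance [14]. A valid $\ell$ can be found by a shortest-path computation on the state diagram, and Theorem 3 bounds its size. Put
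$$K=q^{-2r(2\ell+1)},\qquad C=(k+1)K .$$

The sampler is a Metropolis chain on the support of $\mu$, with target $\pi(y)\propto\mu(y)\,w(d(y))$ for a positive weight $w$.

- With probability 1/2 it does nothing.
- With probability 1/4 it proposes a *letter move*, which writes a uniform letter at a uniform position.
- With probability 1/4 it proposes a *row move*, which picks $s\in[1,k]$ uniformly and reverses the sign of every $y_j$ whose code bit depends on $x_s$.

A proposal $z\to z'$ is accepted with probability $\min\{1,\pi(z')/\pi(z)\}$, so a step costs one decoding.

If $R$ is the transition matrix, the relaxation time is
$$\tau=\sup_f\frac{\operatorname{Var}_\pi f}{\mathcal E(f)},\qquad \mathcal E(f)=\frac12\sum_{z,z'}\pi(z)R(z,z')\,(f(z)-f(z'))^2 .$$
After $t$ steps from $y$, the total variation distance to $\pi$ is at most $\pi(y)^{-1/2}e^{-t/\tau}$ [15].

**Theorem 1.**

*(a) If $w(d)=\lambda^d$ with any $\lambda>0$, then $\tau\le24AN^2K$.*

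*(b) If $w$ is multicanonical within a factor $\rho$, meaning $\max_d w(d)P(d)\le\rho\min_d w(d)P(d)$, then*
$$\tau\le12\rho AN^2(k+1)^4K^2 .$$

We first describe the words that are decoded as a given $x$. Define the *agreements* $u_j=y_j(-1)^{c_j(x)}\in[-1,1]$, and for a message $\xi$ put
$$\Delta(\xi)=\sum_{j:\,c_j(\xi)=1}u_j .$$
The score of $x$ exceeds that of $x+\xi$ by $2\Delta(\xi)$.

Call $\xi\ne0$ a *burst* if its successive ones are at most $\nu$ apart. If its first and last ones are at times $a$ and $b$, then its state is nonzero throughout $[a,b]$, and $c(\xi)$ is supported in the blocks $[a,b+\nu]$. Every nonzero message is a sum of bursts for which these block intervals are disjoint, and $\Delta$ adds over them. Hence $T(y)=x$ if and only if every burst satisfies
$$\Delta(\xi)>0,\qquad\text{or}\qquad\Delta(\xi)=0\ \text{ and }\ x_b=0 . \tag{2}$$
In particular, making more letters clean for $T(y)$ never changes $T(y)$.

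Let $\Delta_{\le t}$ and $\Delta_{>t}$ be the parts of $\Delta$ from the blocks up to $t$ and after $t$. If $T(y)=x$, then for every $\xi$ and $t$,
$$\Delta_{\le t}(\xi)\ge-r\nu,\qquad\Delta_{>t}(\xi)\ge-r\nu . \tag{3}$$
To see this, keep only the bits of $\xi$ at times $\le t$ in the first case, and at times $>t-\nu$ in the second. The new codeword agrees with $c(\xi)$ on the blocks in question and has at most $r\nu$ other ones. Its $\Delta$ is nonnegative, and each $u_j\le1$.

**Lemma 1 (splicing).** *Let $x=T(y)$ and $x'=T(y')$, and let $s$ and $h\ge\ell$ be integers. Let $x^s$ equal $x'$ at times $\le s$ and $x$ at later times. Let $y^s$ equal $y'$ in the blocks $t\le s-h$, equal $y$ in the blocks $t>s+h$, and be clean for $x^s$ in between. Then $T(y^s)=x^s$.*

*Proof.* Let $u$, $u'$ and $u^s$ be the agreements of $(y,x)$, $(y',x')$ and $(y^s,x^s)$. Since $h\ge\nu$, the sequence $u^s$ equals $u'$ on the left, 1 in the middle, and $u$ on the right. We check (2) for a burst with ends $a,b$.

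If $b\le s$, then $u^s\ge u'$ on the support of $c(\xi)$, and $x^s_b=x'_b$. So (2) is inherited from $(y',x')$.

If $b>s$ and $a>s-h$, then $u^s\ge u$ on that support, and $x^s_b=x_b$. So (2) is inherited from $(y,x)$.

Otherwise $(s-h,s]\subset[a,b]$. By (D), the middle blocks contribute more than $2r\nu$ to $\Delta(\xi)$. By (3), applied to $y'$ and to $y$, the left and right parts each contribute at least $-r\nu$. Thus $\Delta(\xi)>0$. ∎

Sliding the splice from left to right turns $y$ into $y'$.

**Lemma 2.** *To every pair $(y,y')$ one can assign a path $y=\gamma_0,\dots,\gamma_M=y'$, with a fixed $M\le3N$, such that the following hold. Here $\bar\gamma$ is the path assigned to $(y',y)$.*

1. *Step $n$ is idle, or is a move at a position or row that depends only on $n$. Each position is scheduled twice and each row once.*
2. *The value $d(\gamma_n)$ changes only at row moves, and then by one. Also $d(\gamma_n)+d(\bar\gamma_n)=d(y)+d(y')$.*
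3. *For all $n,z,\bar z$,*
$$\sum_{(y,y'):\ \gamma_n=z,\ \bar\gamma_n=\bar z}\mu(y)\mu(y')\le K\mu(z)\mu(\bar z).$$

*Proof.* Take $h=\ell$. Then $y^{-h}=y$ and $y^{k+\nu+h}=y'$. Pass from $y^{s-1}$ to $y^s$ in three stages, skipping blocks and rows that do not exist.

- Make block $s+h$ clean for $x^{s-1}$, one letter at a time.
- Apply row move $s$ if $x_s\ne x'_s$. It affects only the blocks $[s,s+\nu]$, and leaves all of $[s-h,s+h]$ clean for $x^s$.
- Write the letters of $y'$ into block $s-h$, one at a time.

This gives (1), with $M=2N+k$.

Each word before the second stage is obtained from $y^{s-1}$ by cleaning letters, so it is decoded as $x^{s-1}$. Each word after it is obtained in the same way from $y^s$, so it is decoded as $x^s$. At every time, the decoded messages of $\gamma_n$ and $\bar\gamma_n$ carry the two bits $x_t,x'_t$ in some order. This gives (2).

For (3), the index $n$ determines a set $J$ of at most $r(2h+1)$ cleaned positions. Outside $J$, the pair $(z_j,\bar z_j)$ is $(y_j,y'_j)$ in an order determined by $n$ and $j$. Summing over the letters of $y$ and $y'$ in $J$ bounds the left side by $\prod_{j\notin J}\mu_j(z_j)\mu_j(\bar z_j)$, where $\mu_j$ is the law of $y_j$. If the sum is nonempty, the letters of $z$ and $\bar z$ in $J$ are $\pm1$. The product is then at most $q^{-2|J|}\mu(z)\mu(\bar z)$. ∎

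A first consequence is that $P$ is nearly log-concave:
$$P(d_1)P(d_2)\le C\,P(d)\,P(d_1+d_2-d)\qquad(d_1\le d\le d_2). \tag{4}$$
Indeed, a path from level $d_1$ to level $d_2$ is at level $d$ either initially or just after one of the $k$ scheduled row steps. At that moment $\bar\gamma$ is at level $d_1+d_2-d$. Sum Lemma 2(3) over these $k+1$ values of $n$ and over all $z,\bar z$ at the two levels.

*Proof of Theorem 1.* Suppose that a random pair $(y,y')$ satisfies $\Pr[\gamma_n=z]\le B\pi(z)$ for all $n$ and $z$. A given step then makes the move $z\to z'$ with probability at most $B\min\{\pi(z),\pi(z')\}$. Every move is proposed with probability at least $1/(4AN)$, so
$$\mathcal E(f)\ge\frac1{8AN}\sum_{\text{moves }z\to z'}\min\{\pi(z),\pi(z')\}\,(f(z)-f(z'))^2 .$$
Apply the Cauchy–Schwarz inequality along the at most $3N$ steps. Each move can occur at no more than two of them, so
$$\mathbb E\,(f(y)-f(y'))^2\le48AN^2B\,\mathcal E(f). \tag{5}$$

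For (a), draw $y$ and $y'$ independently from $\pi$. By Lemma 2(2), the factor $\lambda^{d(y)+d(y')}$ is conserved along the two paths. Lemma 2(3) therefore holds with $\pi$ in place of $\mu$, and $B=K$. The left side of (5) is $2\operatorname{Var}_\pi f$.

For (b), first let $\rho=1$, so that $\pi(z)=\mu(z)/[(k+1)P(d(z))]$. Take levels $d,d'$ with $|d-d'|\le1$, and draw $y,y'$ independently from $\mu$ conditioned on these levels. Lemma 2 gives
$$\Pr[\gamma_n=z]\le K\mu(z)\,\frac{P(d+d'-d(z))}{P(d)P(d')},$$
with $P=0$ outside $[0,k]$. The path may wander far from level $d$. But since $d$ and $d'$ are equal or adjacent, both lie between $d(z)$ and $d+d'-d(z)$. Hence (4) applies, and
$$\Pr[\gamma_n=z]\le KC\,\frac{\mu(z)}{P(d(z))}=C^2\pi(z). \tag{6}$$

Write $V=48AN^2C^2\mathcal E(f)$. By (5) with $d'=d$, the variance of $f$ within any level is at most $V/2$. By (5) with $d'=d+1$, the means of $f$ on adjacent levels differ by at most $\sqrt V$. These means thus lie in an interval of length $k\sqrt V$, and
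$$\operatorname{Var}_\pi f\le V/2+k^2V/4\le(k+1)^2V/4 .$$
This is the claim for $\rho=1$.

For general $\rho$, the ratio of the target to the exactly flat target lies in some interval $[\beta,\rho\beta]$. The variance is multiplied by at most $\rho\beta$, and $\mathcal E$ by at least $\beta$. ∎

It remains to find the weights, which depend on the unknown $P$. Part (a) requires no knowledge of $P$, and (4) shows that its ensembles cover every level.

**Theorem 2.** *Given $\varepsilon,\delta\in(0,1)$, a randomized algorithm returns $\hat P(0),\dots,\hat P(k)$ such that, with probability at least $1-\delta$,*
$$|\hat P(d)-P(d)|\le\varepsilon P(d)\qquad\text{for all }d .$$
*It uses $O(AN^{12}K^3\varepsilon^{-2})$ decodings, up to factors logarithmic in $N,K,1/\varepsilon,1/\delta$.*

*Proof.* Let $P_\lambda(d)\propto\lambda^dP(d)$ be the normalized law of $d$ in Theorem 1(a). It also satisfies (4). Use the grid
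$$\lambda=(1+1/k)^j,\qquad |j|\le\lceil2kN\ln(1/q)\rceil,$$
and put $\theta=1/[3(k+1)C]$.

We claim that for every $d<k$, some grid point has both $P_\lambda(d)\ge\theta$ and $P_\lambda(d+1)\ge\theta$. Take adjacent vertices $d_1\le d<d_2$ of the least concave majorant of $\ln P$. Choose $\lambda_*$ so that tilting makes the edge between them horizontal. Then $P_{\lambda_*}$ attains its maximum, which is at least $1/(k+1)$, at both $d_1$ and $d_2$. By (4), it is at least $3\theta$ on all of $[d_1,d_2]$.

Since $q^N\le P\le1$, we have $|\ln\lambda_*|\le N\ln(1/q)$. Some grid point therefore has $|\ln(\lambda/\lambda_*)|\le1/k$. Moving to it changes each probability by a factor less than 3, which proves the claim.

Put $\eta=\varepsilon\theta/(20k)$. At each grid point, make independent runs from the word that is clean for $x^*$. This word has $\ln(1/\pi)=O(kN\ln(1/q))$. By Theorem 1(a), a run of
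$$O\big(AN^2K\,[\,kN\ln(1/q)+\ln(1/\eta)\,]\big)$$
steps ends within total variation $\eta/2$ of $\pi$. Form a histogram $\hat P_\lambda$ of the final levels. By Hoeffding's inequality, $O(\eta^{-2})$ runs per grid point, times a logarithmic factor, make all entries of all histograms accurate to $\eta$ with probability at least $1-\delta$.

For each $d<k$, select the $\lambda$ that maximizes $\min\{\hat P_\lambda(d),\hat P_\lambda(d+1)\}$. Both true values are then at least $\theta-2\eta\ge\theta/2$, so both entries have relative error at most $\varepsilon/(10k)$. Hence
$$\frac{\hat P_\lambda(d+1)}{\lambda\hat P_\lambda(d)}$$
estimates $P(d+1)/P(d)$ with an error of at most $\varepsilon/(4k)$ in the logarithm. Multiply these ratios and normalize the sum to one. Every $\ln P(d)$ is obtained within $\varepsilon/2$, which suffices.

Up to logarithms, there are $kN$ grid points, $k^6K^2\varepsilon^{-2}$ runs at each, and $AkN^3K$ steps per run. Now use $k\le N$. ∎

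With $\varepsilon=1/2$, the weight $w=1/\hat P$ satisfies Theorem 1(b) with $\rho=3$. Every level then has probability at least $1/[3(k+1)]$. Noise patterns causing any prescribed number of errors can thus be sampled, to any accuracy in total variation, by rejection.

A uniformly random input $x^*$ on a memoryless channel needs only a small change. Include $x^*$ in the state of the chain, add a move that flips one of its bits, and splice the two inputs at the same time $s$ as the decoded messages. All blocks that straddle the cut are clean, so Lemma 2(3) is unchanged. The paths gain $k$ steps, each changing $d$ by at most one. Only the numerical constants in the theorems are affected.

We now turn to the size of $\ell$. The shift-register count in part (b) follows an idea from Massey's bound for definite decoding [16].

**Theorem 3.**

*(a) Every noncatastrophic encoder satisfies (D), for all $k$, with $\ell=\nu+2\nu(2r\nu+1)$.*

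*(b) Choose the generators independently and uniformly, and let $0<\alpha\le1/40$. The probability that the encoder is noncatastrophic but violates (D) for some $k$, with*
$$\ell=\nu+5\nu\lceil2r/\alpha\rceil,$$
*is at most $5r\,2^{-1/(4\alpha)}$.*

*Proof.* In both parts, discard the first $\nu$ of the $\ell$ times. All remaining blocks are transmitted.

(a) There is an identity $\sum_if^{(i)}g^{(i)}=1$ with $\deg f^{(i)}<\nu$. To obtain it from any Bézout identity, reduce the other coefficients modulo a generator of largest degree. Thus $x_t=1$ forces a nonzero block in $(t-\nu,t]$. A nonzero state at time $t$ therefore forces a nonzero block in $(t-2\nu,t]$. Apply this to $2r\nu+1$ disjoint stretches of length $2\nu$.

(b) If (D) fails, some stretch of $5\nu$ times with nonzero state carries at most $\alpha\nu$ ones. Relabel its times $1,\dots,5\nu$, and put $I=(\nu,4\nu]$. By the proof of (a), some output stream $v$, say the $i$th, is nonzero on $I$. In particular $\nu\ge1/\alpha$.

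Let $v'$ be stream $i+1$ modulo $r$, and put $g=g^{(i+1)}$ and $g'=g^{(i)}$. Convolutions commute, so
$$(g*v+g'*v')_t=0\qquad(\nu<t\le5\nu). \tag{7}$$
Call a pair of words $(v,v')$ of length $5\nu$ *light* if its total weight is at most $\alpha\nu$ and $v\ne0$ on $I$. We bound the probability that independent uniform $g,g'$ satisfy (7) for some light pair. Let $H$ be the binary entropy.

First consider the light pairs for which (7), as a linear system in $(g,g')$, has rank greater than $\nu$. There are at most $2^{10\nu H(\alpha/10)}\le2^{\nu/2}$ light pairs. These contribute at most $2^{-\nu/2}\le2^{-1/(2\alpha)}$.

Next suppose that the rank is at most $\nu$. Define the *order* of a two-sided sequence as the least degree of a polynomial with constant term 1 that annihilates it. The $\nu+1$ columns of (7) belonging to $g$ are dependent, so $v$ obeys a linear recurrence of degree at most $\nu$ on $I$. It therefore agrees on $I$ with a two-sided sequence $\tilde v$ of order at most $\nu$. In the same way, $v'$ agrees on $I$ with such a sequence $\tilde v'$.

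The sequence $g*\tilde v+g'*\tilde v'$ has order at most $2\nu$. If (7) holds, it vanishes on $(2\nu,4\nu]$, and hence everywhere. Let $m\in[1,\nu]$ be the larger of the orders of $\tilde v$ and $\tilde v'$. For a fixed pair of sequences, this identity has probability at most $2^{-m}$, because $m$ consecutive shifts of a sequence of order $m$ are linearly independent. The event is unchanged by a common shift of the pair.

The interval $I$ contains at least $\nu/(2m)$ disjoint intervals of length $2m$. On one of them the pair has weight at most $2m\alpha$. That weight is positive, so $m\ge1/(2\alpha)$. Moreover, $2m$ consecutive terms determine a sequence of order at most $m$, since the difference of two such sequences has order at most $2m$. Up to a common shift, there are thus at most $2^{4mH(\alpha/2)}\le2^{m/2}$ pairs to consider. They contribute at most
$$\sum_{m\ge1/(2\alpha)}2^{-m/2}\le4\cdot2^{-1/(4\alpha)} .$$
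Add the two contributions and sum over the $r$ choices of $i$. ∎

More than half of all encoders are noncatastrophic: sorting pairs of polynomials by their greatest common divisor shows that $2^{2\nu+1}+1$ of the $2^{2\nu+2}$ pairs are coprime. One decoding costs $O(N2^\nu)$ operations. Theorems 2 and 3 therefore give the result announced at the start.

**Corollary.** *Fix the rate $1/r$ and the channel. The entire distribution $P(d)$ can be estimated to relative error $\varepsilon$, with confidence $1-\delta$, in time*
$$2^{O(\nu^2)}\operatorname{poly}\big(N,1/\varepsilon,\log(1/\delta)\big)$$
*for every noncatastrophic encoder. For any fixed $\kappa>0$, the time is*
$$\operatorname{poly}\big(N,2^\nu,1/\varepsilon,\log(1/\delta)\big)$$
*for all but a fraction $\kappa$ of the noncatastrophic encoders of each memory. The degree of this polynomial depends on $r$, $q$ and $\kappa$.*

The row moves serve to control the dependence on $\nu$. For a fixed code, such as the one tested in [1], ordinary single-letter updates are enough.

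**Theorem 4.** *Fix a noncatastrophic encoder and a channel, and replace the row moves by idle steps. With weights as in Theorem 1(b), $\tau\le\rho N^{O(1)}$, where the exponent may depend on the encoder and channel.*

*Proof.* As before, it suffices to treat $\rho=1$. Use the paths of Lemma 2 with $h=4\ell$, and enlarge $K$ and $C$ accordingly. Now $K=O(1)$ and $C=O(k)$.

If $|d-d'|=1$, every path from level $d$ to level $d'$ contains a row move between these two levels. Each row move is injective. On a path it acts on clean letters, so it multiplies $\mu$ by at least $1/K$. Summing (6) over the $k$ row steps gives
$$P(d)\le kK^2C\,P(d')=O(k^2)\,P(d'). \tag{8}$$

Replace row move $s$ by at most $r(\nu+1)$ single sign changes in a fixed order. Let $z$ be the word before them, with $T(z)=x$. Let $\tilde z$ be an intermediate word, with $T(\tilde z)=x+\xi$. Each burst $\zeta$ of $\xi$ violates (2) for $(\tilde z,x)$, since otherwise $x+\xi+\zeta$ would be preferred to $x+\xi$. But $\zeta$ satisfies (2) for $(z,x)$. So $c(\zeta)$ meets the altered letters, and for $(z,x)$ we have
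$$\Delta(\zeta)\le2r(\nu+1)\le4r\nu .$$

By (3), $c(\zeta)$ has at most $6r\nu$ ones in the clean blocks $[s-h,s+h]$. By (D), the span $[a,b]$ of $\zeta$ contains fewer than $3\ell$ of these times. It also meets $[s-\nu,s+\nu]$, so it lies inside $(s-h,s+h)$. Therefore $|d(\tilde z)-d(z)|\le8\ell$, and (8) gives $\pi(\tilde z)\ge N^{-O(1)}\pi(z)$.

At a given step, $\tilde z$ determines $z$ once we know whether the row step was idle. Thus (6) holds for the new paths with $N^{O(1)}$ in place of $C^2$. These paths have $O(N)$ steps and schedule each position at most $\nu+3$ times. Inequality (5) holds with a different constant, and the rest of the proof of Theorem 1(b) applies. ∎

Iba and Hukushima also considered a channel with exactly 40 flips, for the generators $1+D^2$ and $1+D+D^2$ with $k=200$ and free ends. The largest value they found was $d=79$, and they suggested that it is the true maximum. Our mixing bounds do not cover this channel, but their suggestion can be confirmed directly.

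Let $\xi=T(y)+x^*\ne0$ have weight $d$. Both codewords lie within distance 40 of the received word, so $|c(\xi)|\le80$. Three consecutive bits of $\xi$ emit weight 1 if the middle bit is 1, weight 2 if they are 100 or 001, and weight 0 otherwise. If $n$ counts the triples 100 and 001, then
$$|c(\xi)|=d-\xi_1-\xi_{200}+2n .$$
Without two adjacent zeros in $\xi$, this weight would be at least 99. So $\xi$ has a maximal run of at least two zeros. This gives $n\ge1$, and $n\ge2$ when $\xi_1=\xi_{200}=1$. In all cases $|c(\xi)|\ge d+1$. Hence $d\le79$, whatever the tie rule.

To summarize, multicanonical sampling of Viterbi decoding errors mixes in time polynomial in the block length over the whole range of $d$. All the probabilities $P(d)$ can be estimated with guaranteed relative accuracy. The cost is quasipolynomial in the number of trellis states for every noncatastrophic encoder, and polynomial for all but an arbitrarily small fraction.

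The constant $K$ is very large, so the bounds describe growth with $N$ and $\nu$ and do not predict the running time at $k=200$. We have not proved the bound $2^{O(\nu)}$ for every encoder. That question remains open here, as do mixing bounds for a fixed number of flips, for unquantized Gaussian noise, and for iterative decoders.

**References**

[1] Y. Iba and K. Hukushima: Testing error correcting codes by multicanonical sampling of rare events, arXiv:0709.2578.

[2] R. Holzlöhner, A. Mahadevan, C. R. Menyuk, J. M. Morris, and J. Zweck: *IEEE Commun. Lett.* **9** (2005) 163.

[3] S. Bravyi and A. Vargo: *Phys. Rev. A* **88** (2013) 062308.

[4] M. E. Beverland, M. Carroll, A. W. Cross, and T. J. Yoder: arXiv:2511.15177.

[5] J. Haruna and K. Murakami: arXiv:2610.35498.

[6] N. Madras and M. Piccioni: *Ann. Appl. Probab.* **9** (1999) 1202; N. Bhatnagar and D. Randall: arXiv:1508.04521.

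[7] A. P. Ghosh, E. Kleiman, and A. Roitershtein: *IEEE Trans. Inf. Theory* **57** (2011) 3932.

[8] M. R. Best, M. V. Burnashev, Y. Lévy, A. Rabinovich, P. C. Fishburn, A. R. Calderbank, and D. J. Costello: *IEEE Trans. Inf. Theory* **41** (1995) 441.

[9] I. E. Bocharova, F. Hug, R. Johannesson, and B. D. Kudryashov: arXiv:1111.3820.

[10] M. Arenas, L. A. Croquevielle, R. Jayaram, and C. Riveros: arXiv:1906.09226.

[11] M. Jerrum and A. Sinclair: *SIAM J. Comput.* **18** (1989) 1149.

[12] N. Berger, C. Kenyon, E. Mossel, and Y. Peres: *Probab. Theory Relat. Fields* **131** (2005) 311.

[13] J. Lember and A. Koloydenko: arXiv:0804.2138.

[14] S. Höst, R. Johannesson, K. Sh. Zigangirov, and V. V. Zyablov: *IEEE Trans. Inf. Theory* **45** (1999) 658.

[15] P. Diaconis and D. Stroock: *Ann. Appl. Probab.* **1** (1991) 36.

[16] J. L. Massey: Some algebraic and distance properties of convolutional codes, in *Error Correcting Codes*, ed. H. B. Mann (Wiley, 1968).
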